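\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\x}{\hat{x}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Sz}{\mathcal{S}_z}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\title{Ghost-free de Sitter quantum superspaces\\ from a quadratic supersymmetric Snyder model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The supersymmetric $D=4$ de Sitter (dS) Snyder model of Lukierski and Woronowicz can be realized only in spaces with indefinite metric. We obtain a ghost-free quantum superspace with the same four space-time coordinates and the same number of spinor coordinates. The internal symmetry $o(2)$ is enlarged to $su(2)$, and the spinors anticommute to a quadratic polynomial containing the dS Pauli--Lubanski vector. The model depends on one real parameter. For every value of it we classify the irreducible unitary representations with nonvanishing spinors and show that their sum is faithful. They provide unitary dS supermultiplets of massless and partially massless representations with arbitrarily high spin. For the $o(5,1)$ and $o(3,3)$ Yang models we show that no polynomial anticommutator removes the ghosts.
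\end{abstract}

\section{Introduction}

\subsection{The ghost problem of dS quantum superspaces}

Snyder \cite{Snyder} obtained noncommutative Lorentz-covariant coordinates as four generators of the dS algebra $o(4,1)$. Yang \cite{Yang} included noncommutative momenta by passing to $o(5,1)$. The physical content of these models, such as the discrete spectrum of the space coordinates, comes from their realization by self-adjoint operators in a Hilbert space.

Lukierski and Woronowicz \cite{LW1,LW2} built quantum superspaces and phase superspaces by reading the supercharges of (A)dS Lie superalgebras as spinor coordinates. Earlier supersymmetric Snyder models were given in \cite{HS,GS}, and later bosonic generalizations in \cite{LMMPW,MMM}. For the original signatures of Snyder and Yang the construction meets an obstacle, which is pointed out in Sects.~3.3 and 4.3 of \cite{LW2}. The dS Lie superalgebras imply \cite{PNS,LN}
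\begin{equation}
\sum_k Q_k^\dagger Q_k=0 .
\label{ghost}
\end{equation}
Either the spinor coordinates vanish or there are ghosts, i.e.\ states of negative norm.

\subsection{Supersymmetry with dS covariance -- three known approaches}

{\bf 1. Spontaneous breaking}\\
There are dS supergravities in which supersymmetry is broken by a Goldstone fermion \cite{BFKP}. They have no unbroken supercharges which could serve as coordinates.

\medskip\noindent
{\bf 2. Conformal enlargement}\\
One can add five space-time generators and use unitary representations of superalgebras containing $o(4,2)\supset o(4,1)$. This was done for superconformal matter \cite{AFM}, and recently for the chiral graviton and gravitino \cite{HL} (see \cite{LaNe} for higher spins). In a Snyder model it introduces a second, independent fourvector.

\medskip\noindent
{\bf 3. Partially massless multiplets}\\
The $osp(1|4)$ multiplets with partially massless fields are not unitary \cite{GHR}. Letsios \cite{Let} found supertransformations of the classical dS equations for a partially massless spin $2$ field and a spin $\frac32$ field (see also \cite{Zin}). Their commutator closes neither on $o(4,1)$ nor on $o(4,2)$, and the full algebra was left open in \cite{Let}.

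\subsection{From Lie superalgebras to quadratic quantum superspaces}

The left side of (\ref{ghost}) is the time component of an $o(4,1)$ vector. It vanishes because there is no such vector among the bosonic generators. There is one among their quadratic polynomials, namely the Pauli--Lubanski vector $\epsilon^{ABCDE}M_{BC}M_{DE}$, and its time component is positive in one half of the discrete series. We show that this leads to a ghost-free superspace with no additional space-time generators.

The form of our anticommutator was suggested by the minimal $W$-superalgebra of $osp(4|4)$ \cite{FL,KW}, whose finite version has the same generators, and we claim no novelty for the complex algebra. Unitarity of minimal $W$-algebras has been studied for compact real forms of the bosonic symmetry \cite{KMP}. Quadratic space-time superalgebras of conformal type appear in \cite{JRY,YJ}. The main result of this paper is that the dS real form has unitary representations, together with their complete classification (Theorems \ref{main} and \ref{faithful}). To our knowledge this is the first ghost-free supersymmetric dS Snyder model.

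In Sect.~2 we collect the facts needed about Snyder space-time. In Sect.~3 we define the superspace and show that it is the only quadratic candidate. In Sect.~4 we classify its ghost-free realizations. Sect.~5 treats the Yang models and Sect.~6 contains an outlook.

\section{Snyder dS quantum space-time and its unitary realizations}

\subsection{Snyder algebra in spinor notation}

The Hermitian generators of $o(4,1)$ satisfy
\begin{equation}
[M_{AB},M_{CD}]=i(\eta_{AD}M_{BC}+\eta_{BC}M_{AD}-\eta_{AC}M_{BD}-\eta_{BD}M_{AC}),
\end{equation}
where $A=0,\dots,4$ and $\eta=\mathrm{diag}(-1,1,1,1,1)$. The coordinates $\x_\mu=\lambda M_{\mu4}$ obey $[\x_\mu,\x_\nu]=i\lambda^2M_{\mu\nu}$. The compact subalgebra $o(4)$ consists of two commuting spins $\vec J_L,\vec J_R$. On an $o(4)$ multiplet $(j_L,j_R)$ we put $h=j_L-j_R$ and $n=j_L+j_R$, so that
\begin{equation}
w\equiv2(\vec J_L^{\,2}-\vec J_R^{\,2})=2h(n+1).
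\label{w}
\end{equation}

On the spinor space $V=\mathbb{C}^4$ the generators act by $\rho(M_{AB})=\frac i2\gamma_{AB}$. Here $\{\gamma_A,\gamma_B\}=2\eta_{AB}$, and several indices denote the antisymmetrized product with unit weight. We have $V=V_L\oplus V_R=(\hf,0)\oplus(0,\hf)$. The invariant Hermitian form $(u,u')$, antilinear in $u$, is taken positive on $V_L$ and negative on $V_R$. There is also an invariant antilinear map $u\mapsto u^c$ with $u^{cc}=-u$, for which $(u^c,u')$ is symplectic.

We introduce the operator-valued matrices
\begin{equation}
\MM=\tfrac i2\gamma^{AB}M_{AB},\qquad \WW=-\tfrac14\gamma^{ABCD}M_{AB}M_{CD},\qquad \XX=\MM+2 .
\end{equation}
Up to a constant, $\WW$ is the Pauli--Lubanski vector contracted with $\gamma_A$. Multiplication of the Dirac matrices gives
\begin{equation}
\WW=\MM^2+3\MM-C_2,\qquad C_2=\hf M^{AB}M_{AB}.
\label{M2}
\end{equation}
The terms of $\MM$ and $\WW$ containing the index $0$ exchange $V_L$ and $V_R$. The diagonal blocks are
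\begin{equation}
\MM_{LL}=2\vec\sigma\cdot\vec J_L,\qquad \MM_{RR}=2\vec\sigma\cdot\vec J_R,\qquad \WW_{LL}=w,\qquad \WW_{RR}=-w .
\label{blocks}
\end{equation}
We recall that $2\vec\sigma\cdot\vec J$ equals $2j$ for total spin $j+\hf$ and $-2j-2$ for total spin $j-\hf$.

\subsection{Unitary realizations}

We use Dixmier's classification of the irreducible unitary representations of $Spin(4,1)$ \cite{Dix}. Each $o(4)$ multiplet occurs at most once, and the possible contents are as follows ($h$ and $n$ differ from $s$ by integers):
\begin{itemize}
\item[i)] principal and complementary series, with $|h|\le s\le n$;
\item[ii)] the trivial representation and the series $\pi_{s,0}$, with $h=0$;
\item[iii)] the series $\pi^\pm_{s,q}$, with $q\le\pm h\le s\le n$. Here $s\ge q\ge\hf$, and $2s$ and $s-q$ are integers.
\end{itemize}
Hence the only representations in which $w$ is nonnegative and not identically zero are $\pi_{s,q}\equiv\pi^+_{s,q}$, and in them $w>0$. In dS field theory $\pi_{s,s}$ describes one helicity of a massless field. For $1\le q<s$, $\pi_{s,q}$ describes the helicities $q,\dots,s$ of a partially massless field.

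We parametrize the two Casimir operators as $\mu_1^2+\mu_2^2=2C_2+5$ and $\mu_1^2\mu_2^2$. A finite-dimensional module with highest weight $(j_L,j_R)$, $j_L\ge j_R$, has $\mu_1=2j_L+2$ and $\mu_2=2j_R+1$. In $\pi_{s,q}$ one has
\begin{equation}
\mu_1=s+q,\qquad \mu_2=s-q+1 .
\label{mu}
\end{equation}

\subsection{Covariant matrix operators}

We call $G\in\mathrm{End}(V)\otimes U(o(4,1))$ covariant if it commutes with all $\rho(M_{AB})+M_{AB}$. The following standard argument (cf.\ \cite{Kos}) reduces identities between such operators to a computation on highest weight vectors. Let $u_1\in V_L$ be the highest weight vector of $V$, with $(u_1,u_1)=1$.

\begin{lemma}\label{weyl}
If $G$ is covariant and $G(u_1\otimes v)=0$ for the highest weight vector $v$ of every finite-dimensional irreducible module, then $G=0$.
\end{lemma}

\begin{proof}
Suppose that $G\neq0$ has degree $k$. Its leading symbol is an equivariant polynomial map from the complex Lie algebra to $\mathrm{End}(V)$, which is diagonal on the Cartan subalgebra. The eigenvalue of $G$ on $u_1\otimes v$ is a polynomial in the weight of $v$. Its part of degree $k$ is the first diagonal entry of the symbol, so this entry vanishes. The Weyl group permutes the four weights of $V$ transitively, so the other entries vanish as well. The conjugates of the Cartan subalgebra are dense. Thus the symbol is zero, a contradiction.
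\end{proof}

Since $\XX(u_1\otimes v)=\mu_1\,u_1\otimes v$, we get in particular the characteristic identity
\begin{equation}
(\XX^2-\mu_1^2)(\XX^2-\mu_2^2)=0 .
\label{char}
\end{equation}

\section{Quadratic supersymmetric Snyder model and quantum dS superspace}

\subsection{Defining relations}

Let $T_r$ ($r=1,2,3$) be Hermitian generators of an internal $su(2)$, which we call isospin, and put $\g=o(4,1)\oplus su(2)$. They act on the doublet $\mathbb{C}^2$ by $\rho(T_r)=\hf\sigma_r$. The doublet has an orthonormal basis $a_\pm$, with $a_-^c=a_+$ and $a_+^c=-a_-$. On $E=V\otimes\mathbb{C}^2$ we use the product Hermitian form and the product conjugation, which is an involution.

For real $z$ we define the algebra $\Sz$, generated by $\g$ and by odd elements $Q(e)$ depending linearly on $e\in E$, with the relations
\begin{gather}
Q(e)^\dagger=Q(e^c),\qquad [Y,Q(e)]=Q(\rho(Y)e)\quad(Y\in\g),\label{rel1}\\
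\{Q(e)^\dagger,Q(e')\}=(e,\FF e'),\label{rel2}\\
\FF=\WW-\MM\TT+2\vec T^{\,2}-2z,\qquad \TT=2\vec\sigma\cdot\vec T .\label{F}
\end{gather}
The first relation is the symplectic Majorana condition. It leaves eight real spinor components, as in \cite{LW2}. The bracket is covariant and compatible with $\dagger$. It is symmetric because $S^2E=(\mathbf{10},\mathbf{3})\oplus(\mathbf{5},\mathbf{1})\oplus(\mathbf{1},\mathbf{1})$, and the terms of $\FF$ are of these three types.

The superspace coordinates are $\x_\mu$ and $\hat\psi=\lambda^{1/2}Q$. In $D=4$ notation $\{\hat\psi(e)^\dagger,\hat\psi(e')\}=(e,\lambda\FF e')$, where
\begin{equation}
\begin{split}
\lambda\FF={}&-\big(\gamma^{\nu\rho\mu4}M_{\nu\rho}+2i\gamma^{\mu4}\,\vec\sigma\cdot\vec T\big)\,\x_\mu\\
&+\lambda\big(-\tfrac14\gamma^{\mu\nu\rho\sigma}M_{\mu\nu}M_{\rho\sigma}-i\gamma^{\mu\nu}M_{\mu\nu}\,\vec\sigma\cdot\vec T+2\vec T^{\,2}-2z\big).
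\end{split}
\end{equation}
The anticommutator is thus still of first order in $\x_\mu$, with coefficients depending on the covariance generators.

Let $e_1,\dots,e_8$ consist of orthogonal bases of $V_L\otimes\mathbb{C}^2$ and $V_R\otimes\mathbb{C}^2$ with $(e_k,e_k)=\pm1$, and put $Q_k=Q(e_k)$. From (\ref{blocks}) we get $\sum_k(e_k,\FF e_k)=8w$. The $e_k^c$ form a basis of the same kind, so $\sum Q_kQ_k^\dagger=\sum Q_k^\dagger Q_k$. Relation (\ref{ghost}) is therefore replaced by
\begin{equation}
\sum_kQ_k^\dagger Q_k=4w .
\label{sum}
\end{equation}

\subsection{Jacobi identities and uniqueness}

A quantum superspace should have as many independent monomials as a classical one. We therefore ask for the Poincar\'e--Birkhoff--Witt (PBW) property: the ordered monomials, with each $Q_k$ occurring at most once, form a basis.

\begin{proposition}\label{pbw}
The algebra $\Sz$ has the PBW property. Conversely, consider relations (\ref{rel1})--(\ref{rel2}) with any internal algebra $\mathfrak r\subset su(2)$ and any covariant Hermitian $\FF$ of degree at most two in the bosonic generators. Assume the PBW property and the existence of a representation with positive-definite metric and $Q\ne0$. Then $\mathfrak r=su(2)$ and $\FF$ is a nonzero real multiple of (\ref{F}).
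\end{proposition}

\begin{proof}
Give degree $2$ to the bosonic generators and degree $3$ to $Q$. Every bracket lowers the degree, so the diamond lemma \cite{Ber} applies for any ordering: the PBW property is equivalent to the Jacobi identities. Those involving a bosonic generator express covariance. By polarization, the remaining one is
\begin{equation}
[(e^c,\FF e),Q(e)]=0\qquad(e\in E),
\label{jac}
\end{equation}
where the commutator is evaluated by (\ref{rel1}). For bosonic $Y,Y'$ we have $[\{Y,Y'\},Q]=\{Y,[Y',Q]\}+\{Y',[Y,Q]\}$. If $\FF$ is symmetrically ordered, as (\ref{F}) is, then (\ref{jac}) is equivalent to the same identity for commuting variables.

We thus regard $\MM\in sp(4)$ and $\TT\in sl(2)$ as numerical matrices. Then $C_2=\frac14\tr\MM^2$, $\WW=\MM^2-C_2$ and $\vec T^{\,2}=\frac18\tr\TT^2$. Write $e$ as a $4\times2$ matrix, on which $\MM$ and $\TT$ act by $\MM e$ and $-e\TT$. Let $\sharp$ denote the adjoint with respect to the two symplectic forms. We have $\MM^\sharp=-\MM$, $\TT^\sharp=-\TT$ and $e^\sharp e=d\cdot1$ for a number $d$. Up to a constant, which we drop, $(e^c,e')=\tr(e^\sharp e')$.

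Replace $Q(e')$ by $\tr(p^\sharp e')$, with $p$ arbitrary. The traces of $\rho(Y)\MM$ for $Y\in o(4,1)$, and of $\rho(Y)\TT$ for $Y\in su(2)$, equal $2Y$. The commutator with $Q(e)$ therefore becomes the variation
\begin{equation}
\delta\MM=ep^\sharp-pe^\sharp,\qquad \delta\TT=e^\sharp p-p^\sharp e .
\end{equation}
Put $Z=e^\sharp\MM e$ and
\begin{equation}
I_1=\tr(Z\,\delta\TT),\qquad I_2=d\,\tr(p^\sharp\MM e),\qquad I_3=d\,\tr(\TT\,\delta\TT).
\end{equation}
The matrix $Z$ is traceless and $e^\sharp p+p^\sharp e$ is scalar. Hence $\delta\tr(e^\sharp\MM^2e)=-I_1+2I_2$ and $\delta\tr(Z\TT)=I_1-I_3$, and we obtain
\begin{equation}
\begin{aligned}
\delta(e^c,\WW e)&=-I_1,&\qquad \delta(e^c,\MM\TT e)&=-I_1+I_3,\\
\delta(e^c,C_2e)&=2I_2,&\qquad \delta(e^c,\vec T^{\,2}e)&=\hf I_3 .
\end{aligned}
\label{var}
\end{equation}
These terms cancel in the combination (\ref{F}), which proves (\ref{jac}).

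For the converse we use $S^2(\mathbf{10})=\mathbf1\oplus\mathbf5\oplus\mathbf{14}\oplus\mathbf{35}$. The general covariant bracket is
\begin{equation}
\FF=\alpha\WW-\MM\,(\Theta(T)+\Theta_0)+\beta C_2+\varphi(T).
\end{equation}
Here $\Theta(T)$ and $\Theta_0$ are traceless $2\times2$ matrices, the first linear in the generators of $\mathfrak r$ and the second constant, and $\varphi$ has degree at most two. The right side of (\ref{sum}) becomes $4\alpha w$, so $\alpha\ne0$.

Take the part of (\ref{jac}) which is linear in $\MM$, and choose $e$ of rank two with $d=0$. Then $Z$ and $\delta\TT$ are arbitrary independent traceless matrices, and $\tr\big(Z(\Theta(\delta T)-\alpha\,\delta\TT)\big)=0$. This requires $\dim\mathfrak r=3$ and $\Theta=\alpha\TT$. Covariance under $su(2)$ now gives $\Theta_0=0$ and $\varphi=\beta'\vec T^{\,2}+\mathrm{const}$. Finally (\ref{var}) gives $\beta=0$ and $\beta'=2\alpha$.
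\end{proof}

The modulus of $\alpha$ is absorbed in $Q$. Its sign is changed by a space reflection, which exchanges $V_L$ and $V_R$.

\section{Ghost-free realizations of the quantum dS superspace}

\subsection{Classification}

By a \emph{ghost-free realization} we mean an $\Sz$-module with a positive-definite scalar product for which $\dagger$ is the adjoint. As usual for noncompact groups, we work with the algebraic sum of the finite-dimensional $o(4)\oplus su(2)$ multiplets, each occurring with finite multiplicity. Under $\g$ such a module is an orthogonal sum of irreducible unitary modules. Its completion carries a unitary representation of $Spin(4,1)\times SU(2)$, so the coordinates $\x_\mu$ are self-adjoint there.

\begin{theorem}\label{main}
An irreducible ghost-free realization of $\Sz$ with $Q\ne0$ has a largest isospin $\tau\in\{\hf,1,\frac32,\dots\}$. Its states with $T_3=\tau$ form one representation $\pi_{s,q}$, and the labels $(s,q,\tau)$ determine the realization. A realization with given labels exists if and only if
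\begin{align}
&z=\pm(q-\hf)(s+\hf) &&\text{for }\tau=\hf,\label{cond1}\\
&{-(q-\tau)(s+\tau)}\le z\le(q-\tau)(s+1-\tau) &&\text{for }\tau\ge1 .\label{cond2}
\end{align}
\end{theorem}

The upper bound in (\ref{cond2}) exceeds the lower one by $(q-\tau)(2s+1)$, so (\ref{cond2}) implies $q\ge\tau$. For $z=0$ it is equivalent to $q\ge\tau$. The proof occupies Sects.~4.2--4.4.

\subsection{Modules with highest isospin}

Put $T_\pm=T_1\pm iT_2$ and $Q^\pm(u)=Q(u\otimes a_\pm)$. Then $Q^-(u)^\dagger=Q^+(u^c)$, $[T_\pm,Q^\mp(u)]=Q^\pm(u)$ and
\begin{equation}
\{Q^-(u)^\dagger,Q^-(u')\}=\big(u,(\WW+2T_3\MM+2\vec T^{\,2}-2z)u'\big).
\label{QQ}
\end{equation}
The anticommutator of two $Q^+$ contains the factor $T_+$, and that of two $Q^-$ contains $T_-$.

Let $\pi$ be an irreducible $o(4,1)$-module with a nondegenerate invariant Hermitian form. We let $T_3=\tau$ and $Q^+=T_+=0$ on $\pi$ and induce to $\Sz$. By Proposition \ref{pbw} the induced module is
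\begin{equation}
\mathcal V(\pi,\tau)\simeq\mathbb{C}[T_-]\otimes\Lambda(V)\otimes\pi ,
\label{verma}
\end{equation}
where $\Lambda(V)$ stands for the antisymmetrized products of the $Q^-$. The subspace with $T_3=\tau-\ell/2$ is called level $\ell$. The even and odd parts of the module are the sums of the even and odd levels.

The form on $\pi$ extends uniquely to an invariant Hermitian form $\langle\ ,\ \rangle$ on (\ref{verma}), the Shapovalov form. It is computed by moving $Q^+$ and $T_+$ to the right. Let $L=L(\pi,\tau)$ be the quotient by its radical. We shall use two consequences of (\ref{verma}):
\begin{itemize}
\item[(a)] A vector of $L$ annihilated by $T_+$ and all $Q^+$ lies in $\pi$. Indeed, it is orthogonal to all positive levels. Every nonzero submodule contains such a vector, so $L$ is irreducible.
\item[(b)] A vector of $L$ at a level $\ell>4$ which is annihilated by $T_+$ vanishes. Indeed, this whole level lies in the image of $T_-$.
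\end{itemize}
We say that $L$ has \emph{finite isospin} if it is a sum of finite-dimensional $su(2)$ multiplets. Since $\mathrm{ad}\,T_-$ is locally nilpotent on $\Sz$, this holds whenever $2\tau$ is a nonnegative integer and $T_-^{2\tau+1}\pi=0$ in $L$.

Now let $\mathcal H$ be an irreducible ghost-free realization with $Q\neq0$. It is obtained from any irreducible $\g$-submodule by applying at most eight $Q$'s, so $T_3$ has a largest eigenvalue $\tau$. We have $\tau\ge\hf$, because $\vec T=0$ would imply $Q=0$. Choose an irreducible $o(4,1)$-submodule $\pi$ with $T_3=\tau$. It generates $\mathcal H$, and uniqueness of the form gives $\mathcal H=L(\pi,\tau)$.

By (\ref{sum}), $w\ge0$ on $\pi$. If $w$ vanished on $\pi$, all $Q$ would annihilate $\pi$, and hence also $U(\g)\pi$, which would then be all of $\mathcal H$. Thus $\pi=\pi_{s,q}$ by Sect.~2.2. It remains to decide when $L(\pi_{s,q},\tau)$ has finite isospin and a positive form. In that case it has finitely many levels, so the multiplicities are automatically finite.

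\subsection{Scalar products at the first and third levels}

Put $t=2\tau-1$ and equip $V\otimes\pi$ with the product form, for which $\XX$ is Hermitian. Level one is the image of the map $\phi_1(u\otimes v)=Q^-(u)v$. From (\ref{QQ}) and (\ref{M2}) we get
\begin{equation}
\langle\phi_1\xi,\phi_1\xi'\rangle=(\xi,f(\XX)\xi'),\qquad f(\XX)=\WW+2\tau\MM+2\tau(\tau+1)-2z,
\label{G1}
\end{equation}
where
\begin{equation}
f(x)=x^2+tx+\hf(t^2-\mu_1^2-\mu_2^2)-2z .
\label{f}
\end{equation}

Since $\Lambda^3V\simeq V$, the antisymmetrized product of three $Q^-$ gives a covariant map $\phi_3$ from $V\otimes\pi$ to level three. This level is spanned by the images of $\phi_3$ and $T_-\phi_1$. On level one we have $T_+T_-=t$. For $t\ne0$ the vectors of level three annihilated by $T_+$ therefore form the image of
\begin{equation}
\tilde\phi_3=(1-t^{-1}T_-T_+)\phi_3 .
\end{equation}
The product $f(y)f(-y)$ is a polynomial in $y^2$. We denote by $g(x)$ the result of substituting $y^2=\mu_1^2+\mu_2^2-x^2$ in it.

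\begin{lemma}\label{gram}
With a suitable normalization of $\phi_3$,
\begin{align}
\langle\tilde\phi_3\xi,\tilde\phi_3\xi'\rangle&=\frac{t-1}{t}\,\big(\xi,f(\XX)g(\XX)\xi'\big)&&(t\ne0),\label{G3}\\
\langle T_-\phi_1\xi,\phi_3\xi'\rangle&=\big(4z^2-\tfrac14(\mu_1^2-\mu_2^2)^2\big)\,(\xi,\xi')&&(t=0).\label{G0}
\end{align}
\end{lemma}

\begin{proof}
Each left side has the form $(\xi,G\xi')$, where $G$ is a covariant operator independent of $\pi$. By Lemma \ref{weyl} it suffices to take $\pi$ finite-dimensional and $\xi=\xi'=u_1\otimes v$, with $v$ of highest weight. Such a module carries an invariant, in general indefinite, Hermitian form with $\langle v,v\rangle=1$.

Let $u_\pm\in V_R$ be weight vectors with $(u_\pm,u_\pm)=-1$ and $u_-^c=u_+$, and put $b_\pm=Q^-(u_\pm)$. These operators commute with $\vec J_L$, and $[T_+,b_\pm]=\pm b_\mp^\dagger$. Relations (\ref{QQ}) and (\ref{blocks}) give
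\begin{equation}
\{b_\pm^\dagger,b_\pm\}=N\mp4T_3J_{R3},\qquad \{b_-^\dagger,b_+\}=-4T_3J_{R+},\qquad N=w-2\vec T^{\,2}+2z .
\label{bb}
\end{equation}
Consider the vectors
\begin{equation}
y_1=Q^-(u_1)v,\qquad y_2=b_+y_1,\qquad y_3=b_-y_2 .
\end{equation}
We normalize $\phi_3$ so that $\phi_3\xi-y_3$ lies in the image of $T_-$. By its weight, this difference is a multiple of $T_-y_1$. It contributes to neither of the two left sides.

The vector $y_1$ is of highest weight for the three $su(2)$ algebras. It has $2j_L=\mu_1-1$, $2j_R=\mu_2-1$ and isospin $t/2$, and $\langle y_1,y_1\rangle=f(\mu_1)$. The weights of $b_\pm^\dagger y_1$ do not occur in $\pi$, so these vectors vanish. On $y_1$ the operator $N$ has the value
\begin{equation}
N_1=\hf(\mu_1^2-\mu_2^2)-\hf t(t+2)+2z .
\end{equation}
Hence
\begin{equation}
b_+^\dagger y_2=\kappa y_1,\qquad \kappa=N_1-t(\mu_2-1)=-f(\mu_2).
\end{equation}
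The vector $y_2$ is again of highest weight for the three $su(2)$ algebras, with $2j_R=\mu_2$ and isospin $(t-1)/2$. On it $N=N_1-\mu_2+t$, and $b_-^\dagger y_2=0$ by (\ref{bb}). We obtain
\begin{equation}
b_-^\dagger y_3=\big(\kappa+2(t-1)\mu_2\big)y_2,\qquad T_+y_3=-b_+^\dagger y_2=-\kappa y_1 .
\end{equation}
For $t\ne0$ the left side of (\ref{G3}) is therefore
\begin{equation}
\begin{split}
\langle y_3,y_3\rangle-\frac1t\langle T_+y_3,T_+y_3\rangle
&=\kappa\Big(\kappa+2(t-1)\mu_2-\frac\kappa t\Big)f(\mu_1)\\
&=\frac{t-1}{t}\,\kappa\,(\kappa+2t\mu_2)f(\mu_1).
\end{split}
\end{equation}
Since $\kappa+2t\mu_2=-f(-\mu_2)$, this proves (\ref{G3}). For $t=0$ the left side of (\ref{G0}) is $\langle y_1,T_+y_3\rangle=f(\mu_1)f(\mu_2)$, which is the stated number by (\ref{f}).
\end{proof}

\subsection{Positivity}

From now on $\pi=\pi_{s,q}$. The sum rule (\ref{sum}) makes it unnecessary to compute the scalar products at the other levels.

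\begin{lemma}\label{transfer}
Suppose that the form is positive-definite on one of the two parts of $L$, even or odd, and that the eigenvalues of $w$ on the other part are nonnegative. Then the form is positive-definite on $L$.
\end{lemma}

\begin{proof}
The eigenspaces of $w$ in the other part are mutually orthogonal. For $y$ in such an eigenspace, (\ref{sum}) gives
\begin{equation}
4w\,\langle y,y\rangle=\sum_k\langle Q_ky,Q_ky\rangle\ge0 .
\end{equation}
The eigenspace $w=0$ is thus annihilated by all $Q$. It is stable under $T_+$, so if it were nonzero it would meet $\pi$, by (a). This is impossible, because $w>0$ on $\pi$. On the remaining eigenspaces $\langle y,y\rangle\ge0$. A nondegenerate semidefinite form is definite.
\end{proof}

Under $o(4,1)$ the odd part of (\ref{verma}) consists of copies of $V\otimes\pi$, and the even part of copies of $\pi$ and $\Lambda^2V\otimes\pi$. Therefore
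\begin{equation}
h\ge q-\hf\quad\text{on the odd part},\qquad h\ge q-1\quad\text{on the even part}.
\label{hbound}
\end{equation}
We complete the proof of Theorem \ref{main} in four steps.

\medskip\noindent
{\bf i) The case $\tau=\hf$.} Here $t=0$. Finite isospin requires that level three, which has $T_3=-1$, vanish in $L$. By (\ref{G0}) this gives $4z=\pm(\mu_1^2-\mu_2^2)$, which is (\ref{cond1}).

Conversely, assume (\ref{cond1}). The vectors $T_-\phi_1\xi$ are orthogonal to each other, because $t=0$, and to the image of $\phi_3$, by (\ref{G0}). Hence they vanish in $L$. For $v\in\pi$ we then have $Q^+(u)T_-^2v=-2T_-Q^-(u)v=0$ and $T_+T_-^2v=0$. By (a), $T_-^2v=0$. Thus $L$ has finite isospin, and its even part is $\pi\oplus T_-\pi$, which is positive. By (\ref{hbound}) and Lemma \ref{transfer}, $L$ is positive.

\medskip\noindent
{\bf ii) The signature of $V\otimes\pi$.} Let $q\ge1$, so that $\mu_1>\mu_2>0$. By (\ref{char}), $V\otimes\pi$ is the orthogonal sum of the eigenspaces $\XX=\pm\mu_1,\pm\mu_2$. For the two values of $z$ in step i) we have $f(x)=x^2-\mu_1^2$ and $f(x)=x^2-\mu_2^2$. Positivity of level one in these two modules says that both forms $(\xi,(\XX^2-\mu_i^2)\xi)$ are nonnegative. It follows that the product form is
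\begin{equation}
\text{positive-definite for }\XX=\pm\mu_1,\qquad\text{negative-definite for }\XX=\pm\mu_2 .
\label{sign}
\end{equation}
This statement involves neither $z$ nor $\tau$.

We also need to know that the eigenvalues $-\mu_1$ and $\mu_2$ occur. Let $(j_L,j_R)$ be the multiplet of $\pi$ with $h=q$ and $n=s$, so that $2j_L=\mu_1$ and $2j_R=\mu_2-1$. The multiplet $(j_L,j_R+\hf)$ occurs exactly twice in $V\otimes\pi$: in $V_R\otimes(j_L,j_R)$ and in $V_L\otimes(j_L+\hf,j_R+\hf)$. Its multiplicity space has signature $(1,1)$, so by (\ref{sign}) $\XX$ has there one eigenvalue $\pm\mu_1$ and one eigenvalue $\pm\mu_2$. By (\ref{blocks}) the trace is $(\mu_2+1)+(-\mu_1-1)$. The two eigenvalues are therefore $-\mu_1$ and $\mu_2$.

\medskip\noindent
{\bf iii) Necessity for $\tau\ge1$.} Suppose that $L$ is positive, and take a multiplet $(j_L,j_R)$ of $\pi$ with $h=q$. We evaluate (\ref{G1}) on a vector of $V_L\otimes(j_L,j_R)$ with left spin $j_L-\hf$, and on a vector of $V_R\otimes(j_L,j_R)$ with right spin $j_R+\hf$. With $c=2\tau(\tau+1)-2z$ this gives
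\begin{equation}
w-4\tau(j_L+1)+c\ge0,\qquad w-4\tau j_R-c\ge0 .
\end{equation}
Adding the two inequalities and using (\ref{w}) we get $q\ge\tau\ge1$. Step ii) now applies, and shows that $f(-\mu_1)\ge0\ge f(\mu_2)$. This is (\ref{cond2}), because (\ref{mu}) and (\ref{f}) give
\begin{equation}
f(-\mu_1)=2(q-\tau)(s+1-\tau)-2z,\qquad f(\mu_2)=-2(q-\tau)(s+\tau)-2z .
\end{equation}

\medskip\noindent
{\bf iv) Sufficiency for $\tau\ge1$.} Assume (\ref{cond2}), so that $q\ge\tau\ge1$ and $t\ge1$. For $v\in\pi$ the vector $T_-^{2\tau+1}v$ is annihilated by $T_+$ and has level $4\tau+2>4$. It vanishes by (b), so $L$ has finite isospin. Since $t>0$,
\begin{equation}
f(\mu_1)\ge f(-\mu_1)\ge0\ge f(\mu_2)\ge f(-\mu_2).
\end{equation}
Together with (\ref{sign}), this shows that the form (\ref{G1}) is nonnegative. The values $g(\pm\mu_1)=f(\mu_2)f(-\mu_2)$ and $g(\pm\mu_2)=f(\mu_1)f(-\mu_1)$ are nonnegative, so the form (\ref{G3}) is nonnegative as well.

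By (b), the highest vectors of all isospin multiplets in the odd part lie at levels one and three. The form on the odd part is thus nonnegative, and hence positive-definite. On the even part $h\ge q-1\ge0$. By Lemma \ref{transfer}, $L$ is positive. This proves Theorem \ref{main}.\qed

\subsection{Faithfulness}

Positivity imposes no further algebraic relations on the superspace coordinates.

\begin{theorem}\label{faithful}
For every real $z$, the direct sum of the realizations of Theorem \ref{main} is a faithful representation of $\Sz$.
\end{theorem}

\begin{proof}
Let $\mathcal J$ be its kernel, a $\mathbb Z_2$-graded ideal. Condition (\ref{cond2}) holds whenever $\tau\ge1$ and $s\ge q\ge\tau+|z|$. These labels are Zariski dense in $\mathbb{C}^3$, so $\mathcal J$ contains no nonzero central element of $U(\g)$. Every nonzero ideal in the enveloping algebra of a semisimple Lie algebra meets the centre (\cite{DixB}, Sect.~4.2). Hence $U(\g)$ embeds in $\Sz/\mathcal J$. As $\dim\g=13$, the dimension of the part of $\Sz/\mathcal J$ of degree at most $m$ grows at least like $m^{13}$.

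For the filtration of Sect.~3.2 we have $\gr\Sz=S(\g)\otimes\Lambda(E)$. Supercommutators lower the degree by two and define a Poisson bracket, for which $\gr\mathcal J$ is an ideal. The bracket with $Q_k$ is the sum of $\sum_lF_{kl}\,\partial/\partial Q_l$ and a term raising the number of $Q$'s, where $F_{kl}$ is the symbol of $\{Q_k,Q_l\}$. We have $\det F\ne0$, since the square of the symbol of $\WW$ is a nonzero scalar polynomial.

Suppose that $\mathcal J\ne0$. Take a nonzero element of $\gr\mathcal J$ whose lowest term contains $r>0$ factors $Q$. Since $\det F\neq0$, its bracket with some $Q_k$ has a nonzero term with $r-1$ factors. Repeating this we find $P+\nu\in\gr\mathcal J$, with $0\ne P\in S(\g)$ and $\nu$ nilpotent. A power of $P$ then lies in $\gr\mathcal J$, and the growth of $\Sz/\mathcal J$ is $O(m^{12})$. This is a contradiction.
\end{proof}

\subsection{The smallest supermultiplets}

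Let $\tau=\hf$ and $q\ge1$. The even part of $L$ is an isodoublet of $\pi_{s,q}$. The odd part consists of isosinglets, and is the sum of the eigenspaces of $\XX$ on which $f\neq0$. By the translation principle \cite{Zuc}, the eigenspace $\XX=\pm\mu_i$ is the representation of the same series with $\mu_i$ replaced by $\mu_i\pm1$, and is zero if the new $\mu_2$ vanishes. We obtain
\begin{equation}
\begin{aligned}
z&=-(q-\hf)(s+\hf):&\qquad L&=\pi_{s+\frac12,q+\frac12}\oplus2\,\pi_{s,q}\oplus\pi_{s-\frac12,q-\frac12},\\
z&=+(q-\hf)(s+\hf):&\qquad L&=\pi_{s+\frac12,q-\frac12}\oplus2\,\pi_{s,q}\oplus\pi_{s-\frac12,q+\frac12},
\end{aligned}
\end{equation}
where the last term of the second line is absent for $q=s$.

Take $s=q=\frac32$. For $z=-2$ we get the helicities $(2,\frac32,\frac32,1)$, a chiral half of the $N=2$ supergravity multiplet. For $z=2$ we get
\begin{equation}
L=\pi_{2,1}\oplus2\,\pi_{\frac32,\frac32},
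\label{PM}
\end{equation}
a unitary supermultiplet made of a chiral partially massless graviton and two chiral massless gravitini.

\section{Supersymmetric Yang models and ghosts in quantum phase superspaces}

The Yang models are based on $o(5,1)$, $o(4,2)$ or $o(3,3)$, according to the signs in $[\x_\mu,\x_\nu]$ and $[\hat p_\mu,\hat p_\nu]$. For $o(4,2)$, the superalgebra $su(2,2|2)$ used in \cite{LW2} has unitary representations \cite{DP}. In the other two cases the obstruction known for Lie superalgebras \cite{PNS,LN} extends to brackets of any degree.

\begin{proposition}\label{yang}
Let the odd generators span a finite-dimensional representation of $o(5,1)$ or $o(3,3)$ with half-integer spins, closed under $\dagger$. Suppose that their anticommutators are covariant polynomials in the Yang generators and in internal generators commuting with them. Then the odd generators vanish in every representation with positive-definite metric.
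\end{proposition}

\begin{proof}
Both algebras have the complexification $sl(4,\mathbb{C})$. The central element $\zeta=i\cdot1$ of $SL(4,\mathbb{C})$ acts on the odd generators with eigenvalues $\pm i$. It acts trivially on polynomials in the bosonic generators.

For the real forms $o(5,1)\simeq sl(2,\mathbb H)$ and $o(3,3)\simeq sl(4,\mathbb R)$, the representation $\mathbf4$ is equivalent to its complex conjugate. Every irreducible module lies in some $\mathbf4^{\otimes k}$, where $\zeta=i^k$, so its conjugate has the same value of $\zeta$. Thus $\dagger$ preserves each eigenspace of $\zeta$. For an eigenvector $Q$, the polynomial $\{Q^\dagger,Q\}$ has $\zeta=-1$ and must vanish. Positivity gives $Q=0$.
\end{proof}

\section{Final Remarks and Outlook}

For every $D=4$ Snyder and Yang algebra we now know the lowest degree of a polynomial anticommutator which allows nonvanishing spinor coordinates without ghosts:
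\[
\begin{array}{llcl}
\text{model}&\text{algebra}&\text{lowest degree}&\\ \hline
\text{Snyder}&o(3,2)&1&osp(1|4),\ \text{see \cite{Hei}}\\
\text{Snyder}&o(4,1)&2&\Sz,\ \text{Theorems \ref{main} and \ref{faithful}}\\
\text{Yang}&o(4,2)&1&su(2,2|N),\ \text{see \cite{DP}}\\
\text{Yang}&o(5,1),\ o(3,3)&\text{none}&\text{Proposition \ref{yang}}
\end{array}
\]
We close with three comments.
\begin{itemize}
\item[i)] The superspace $\Sz$ is chiral. It is covariant under the connected dS group, but a space reflection changes the sign of $w$ and maps it to the mirror model, built on the representations $\pi^-_{s,q}$. Proposition \ref{pbw} shows that at quadratic order, with eight spinor components, this cannot be avoided.

\item[ii)] The quadratic bracket is not preserved by the primitive coproduct. A coproduct is not needed when the generators are coordinates of one quantum superspace. It does matter for charges which are additive on many-particle states, and we make no claim about interacting dS field theories.

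\item[iii)] The multiplet (\ref{PM}) involves the same types of fields as the classical supertransformations of \cite{Let,Zin}. It would be interesting to know whether their action on the modes of one chirality is related to $\mathcal S_2$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Snyder} H.S. Snyder, Phys. Rev. 71 (1947) 38.
\bibitem{Yang} C.N. Yang, Phys. Rev. 72 (1947) 874.
\bibitem{LW1} J. Lukierski, M. Woronowicz, \emph{Spinorial Snyder and Yang models from superalgebras and noncommutative quantum superspaces}, arXiv:2110.13697.
\bibitem{LW2} J. Lukierski, M. Woronowicz, \emph{Noncommutative spaces and superspaces from Snyder and Yang type models}, Proceedings of the Corfu Summer Institute 2021 (2022).
\bibitem{HS} M. Hatsuda, W. Siegel, \emph{Snyderspace}, hep-th/0311002.
\bibitem{GS} L. Gouba, A. Stern, \emph{Supersymmetric extension of the Snyder algebra}, arXiv:1111.3968.
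\bibitem{LMMPW} J. Lukierski, S. Meljanac, S. Mignemi, A. Pacho\l, M. Woronowicz, \emph{From Snyder space-times to doubly $\kappa$-dependent Yang quantum phase spaces and their generalizations}, arXiv:2311.16994.
\bibitem{MMM} T. Martini\'c Bila\'c, S. Meljanac, S. Mignemi, \emph{Generalized Heisenberg algebra from $o(2,4)$}, arXiv:2606.05049.
\bibitem{PNS} K. Pilch, P. van Nieuwenhuizen, M.F. Sohnius, Commun. Math. Phys. 98 (1985) 105.
\bibitem{LN} J. Lukierski, A. Nowicki, Phys. Lett. B 151 (1985) 382.
\bibitem{BFKP} E.A. Bergshoeff, D.Z. Freedman, R. Kallosh, A. Van Proeyen, Phys. Rev. D 92 (2015) 085040.
\bibitem{AFM} T. Anous, D.Z. Freedman, A. Maloney, \emph{de Sitter supersymmetry revisited}, JHEP 07 (2014) 119.
\bibitem{HL} A. Higuchi, V.A. Letsios, \emph{Unitary rigid supersymmetry for the chiral graviton and chiral gravitino in de Sitter spacetime}, arXiv:2503.04515.
\bibitem{LaNe} J. Lang, Y. Neiman, \emph{Higher-spin dS/CFT beyond minimal type-A, and the doubled nature of de Sitter space}, arXiv:2608.29594.
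\bibitem{GHR} S. Garcia-Saenz, K. Hinterbichler, R.A. Rosen, \emph{Supersymmetric partially massless fields and non-unitary superconformal representations}, JHEP 11 (2018) 166.
\bibitem{Let} V.A. Letsios, \emph{Unconventional conformal invariance of maximal depth partially massless fields on $dS_4$ and its relation to complex partially massless SUSY}, arXiv:2311.10060.
\bibitem{Zin} Yu.M. Zinoviev, \emph{Partially massless spin 2 and supersymmetry}, arXiv:2412.04982.
\bibitem{FL} E.S. Fradkin, V.Ya. Linetsky, Phys. Lett. B 282 (1992) 352.
\bibitem{KW} V.G. Kac, M. Wakimoto, Adv. Math. 185 (2004) 400.
\bibitem{KMP} V.G. Kac, P. M\"oseneder Frajria, P. Papi, \emph{Unitarity of minimal $W$-algebras and their representations I, II}, arXiv:2208.02101, arXiv:2405.19090.
\bibitem{JRY} P. Jarvis, G. Rudolph, L. Yates, \emph{A class of quadratic deformations of Lie superalgebras}, arXiv:1010.3765.
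\bibitem{YJ} L. Yates, P. Jarvis, \emph{Hidden supersymmetry and quadratic deformations of the space-time conformal superalgebra}, arXiv:1710.10533.
\bibitem{Dix} J. Dixmier, \emph{Repr\'esentations int\'egrables du groupe de De Sitter}, Bull. Soc. Math. France 89 (1961) 9.
\bibitem{Kos} B. Kostant, J. Funct. Anal. 20 (1975) 257.
\bibitem{Ber} G.M. Bergman, Adv. Math. 29 (1978) 178.
\bibitem{DixB} J. Dixmier, \emph{Enveloping Algebras}, North-Holland, 1977.
\bibitem{Zuc} G. Zuckerman, Ann. Math. 106 (1977) 295.
\bibitem{DP} V.K. Dobrev, V.B. Petkova, Phys. Lett. B 162 (1985) 127.
\bibitem{Hei} W. Heidenreich, Phys. Lett. B 110 (1982) 461.
\end{thebibliography}

\end{document}
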